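\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\spf}{\mathfrak{sp}_4}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fO}{\mathfrak{O}}

\begin{document}

\title{Critical set and bifurcation diagram\\
of the Kowalevski gyrostat in two constant fields:\\
a short proof from the Lax matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The critical set and the bifurcation diagram of the Kowalevski
gyrostat in two constant fields were found by M.P.\,Kharlamov by
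analysing Lagrange's equations separately for each rank of the
momentum map. We obtain both from one criterion: a point is critical
if and only if, at some non-zero complex value of the spectral
parameter, its $4\times4$ Lax matrix has rank at most two or has a
scalar square. The criterion follows from linear algebra and
Liouville's theorem on entire functions, and all calculations can be
checked by hand. It also decides which points are critical where
Kharlamov's polynomial equations degenerate and acquire extraneous
solutions.
\end{abstract}

\section{Introduction}\label{sec1}

The gyrostat in two constant fields generalizes the top of
S.\,Kowalevski \cite{Kowa} to an integrable system with three
essential degrees of freedom. O.I.\,Bogoyavlensky \cite{Bogo}
extended the Kowalevski integral to two fields, and H.\,Yehia
\cite{Yeh} added the gyrostatic momentum. The last integral came from
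the Lax pair of A.G.\,Reyman and M.A.\,Semenov-Tian-Shansky
\cite{ReySem}, \cite{BobReySem}.

The topological study of such a system starts from the critical
points and critical values of its momentum map. For the gyrostat they
were found by M.P.\,Kharlamov \cite[Theorems 2 and 3]{Kh}. He
presented the critical set as a union of three sets $\fL,\fN,\fO$ and
showed that its image lies on two lines and two surfaces. His proof
treats the ranks $0$, $1$, $2$ in turn. It solves for the periodic
motions of rank $1$, computes Poisson brackets of the invariant
relations, and eliminates variables from a system of six Lagrange
equations by a resultant and by repeated differentiation along the
flow. The Lax pair is used there only to guess the surfaces. Later
work on related gyrostats also proceeds by direct calculation
\cite{Kh13}, \cite{Ryab}; in particular, the recent paper \cite{Ryab}
proves that its list of critical subsystems is complete by a case
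analysis of Lagrange's equations.

On the other hand, it is a familiar principle that singularities of a
Lax system come from degenerations of its Lax matrix; see
\cite{Beau}, \cite{Audin}, and \cite{BolsOsh} for a bi-Hamiltonian
counterpart. The work closest to ours is that of A.\,Izosimov
\cite{Izo}, who relates the rank of a point to the multiple
eigenspaces of the Lax matrix. He considers $\mathfrak{gl}_n$-valued
polynomials whose leading coefficient has distinct eigenvalues, and
notes that his results do not apply directly to systems on twisted
loop algebras, such as the Kowalevski top. In our problem the leading
coefficient has a multiple eigenvalue as well.

In this paper we prove the principle for the gyrostat by an
elementary argument (Proposition~\ref{prop1}) and deduce both of
Kharlamov's theorems. A linear relation between the differentials of
the integrals produces a matrix polynomial commuting with the Lax
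matrix. This step is the usual splitting of the
Adler--Kostant--Symes scheme. If the Lax matrix never degenerates,
Liouville's theorem then forces the relation to be trivial. All ranks
are handled together. We use neither the flow nor the Poisson
structure, and no result of the papers above is assumed.

One correction to the statement is necessary. Taken literally, the
polynomial equations of $\fN$ and $\fO$ in \cite[Theorem 2]{Kh} have
non-critical solutions (Remark~\ref{rem1}). These lie where certain
denominators in the original proof vanish. Theorem~\ref{th1} below
gives Kharlamov's equality away from those loci and the exact
critical set on them. The theorem on the bifurcation diagram is
proved without change (Theorem~\ref{th2}).

\section{Gyrostat equations and the Lax matrix}\label{sec2}

We keep the setting and notation of \cite{Kh}. Fix $a>b>0$ and a real
$\lambda\ne0$, and put $p^2=a^2+b^2$, $r^2=a^2-b^2$. The phase space
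$P^6$ consists of the triples ${\bs\omega},{\bs\alpha},{\bs\beta}\in
\mathbb R^3$ with $|{\bs\alpha}|=a$, $|{\bs\beta}|=b$,
${\bs\alpha}\cdot{\bs\beta}=0$. With
${\bf M}=(2\omega_1,2\omega_2,\omega_3+\lambda)$, the motion is
governed by
$$
\dot{\bf M}={\bf M}\times{\bs\omega}+{\bf e}_1\times{\bs\alpha}
+{\bf e}_2\times{\bs\beta},\qquad
\dot{\bs\alpha}={\bs\alpha}\times{\bs\omega},\qquad
\dot{\bs\beta}={\bs\beta}\times{\bs\omega}.
$$
Put
\begin{gather*}
x_1=(\alpha_1-\beta_2)+i(\alpha_2+\beta_1),\qquad
y_1=(\alpha_1+\beta_2)+i(\alpha_2-\beta_1),\\
z_1=\alpha_3+i\beta_3,\qquad w_1=\omega_1+i\omega_2,\qquad
w_3=\omega_3,
\end{gather*}
and let $x_2,y_2,z_2,w_2$ be the complex conjugates of
$x_1,y_1,z_1,w_1$. The equations of $P^6$ become
\begin{equation}\label{geom}
z_1^2+x_1y_2=z_2^2+x_2y_1=r^2,\qquad x_1x_2+y_1y_2+2z_1z_2=2p^2,
\end{equation}
and the first integrals are
\begin{equation}\label{int}
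\begin{aligned}
H={}&w_1w_2+\tfrac12w_3^2-\tfrac12(y_1+y_2),\\
K={}&(w_1^2+x_1)(w_2^2+x_2)+2\lambda(w_1w_2w_3+z_2w_1+z_1w_2)
-2\lambda^2w_1w_2,\\
4G={}&(p^2-x_1x_2)w_3^2+2(x_2z_1w_1+x_1z_2w_2)w_3\\
&+(x_2w_1+y_1w_2)(y_2w_1+x_1w_2)-p^2(y_1+y_2)+r^2(x_1+x_2)\\
&+2\lambda(z_1z_2w_3+y_2z_2w_1+y_1z_1w_2)+\lambda^2(p^2-y_1y_2).
\end{aligned}
\end{equation}
The momentum map is $J=(G,K,H):P^6\to\mathbb R^3$. Its values are
written $(g,k,h)$, and $\fC$ is the set of its critical points.

For $\kappa\in\mathbb C^*=\mathbb C\setminus\{0\}$ put $s=\kappa^2/2$,
$\eta_j=y_j+2s$, and
\begin{gather*}
W=\begin{pmatrix}\lambda&-w_2\\-w_1&-w_3\end{pmatrix},\quad
X_1=\begin{pmatrix}x_1&z_1\\z_1&-\eta_2\end{pmatrix},\quad
X_2=\begin{pmatrix}x_2&z_2\\z_2&-\eta_1\end{pmatrix},\\
L(\kappa)=\begin{pmatrix}W&X_2/\kappa\\-X_1/\kappa&-W^T\end{pmatrix}
=\kappa^{-1}L_{-1}+L_0+\kappa L_1 .
\end{gather*}
Up to scaling and the order of the basis, this is the Lax matrix of
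\cite{ReySem} as written in \cite[Section 4]{Kh}, where the entry
$(1,3)$ should read $-2w_2$. The matrix $W$ is Hermitian and
$X_1,X_2$ are symmetric, so $L$ belongs to the complex symplectic Lie
algebra $\spf$. The coefficient $L_1$ is constant; its only non-zero
entries are $(L_1)_{42}=-(L_1)_{24}=1$.

We write $E$ for an identity matrix and $\adj$ for the adjugate. Put
$$
\delta=w_1w_2+\lambda w_3=-\det W,\qquad
\hat W=\adj W=\begin{pmatrix}-w_3&w_2\\w_1&\lambda\end{pmatrix},
\qquad U=X_2|_{s=0}.
$$
Eqs.\,(\ref{geom}) say that $\det U=-r^2$ and $\tr U\bar U=2p^2$.
Hence $U\bar U$ has the distinct non-zero eigenvalues $(a\pm b)^2$.
Also, $\det X_j=-(r^2+2sx_j)$.

The characteristic polynomial of a matrix in $\spf$ is even. For $L$
it is $\mu^4-\tau\mu^2+\Delta$, where $\tau=\frac12\tr L^2$ and
$\Delta=\det L$. By the Cayley--Hamilton theorem,
\begin{equation}\label{CH}
\adj L=\tau L-L^3,\qquad
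\Big(L^2-\frac\tau2E\Big)^2=\Big(\frac{\tau^2}4-\Delta\Big)E .
\end{equation}
The coefficients $\tau$ and $\Delta$ are known \cite{BobReySem},
\cite{Kh}; we include the calculation.

\begin{lemma}\label{lem1}
On $P^6$ we have
\begin{equation}\label{spec}
\begin{aligned}
\tau&=2H+\lambda^2-2s-\frac{p^2}{s},\\
\Delta&=\frac{r^4}{4s^2}+\frac{4G-p^2(2H+\lambda^2)}{2s}
+K+2\lambda^2H-2\lambda^2s .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The first formula is the expansion of
$\tau=\tr W^2-\tr(X_2X_1)/2s$. For $2\times2$ blocks, Schur's formula
gives
$$
\det\begin{pmatrix}A&B\\C&D\end{pmatrix}
=\det A\det D+\det B\det C-\tr\big((\adj A)B(\adj D)C\big).
$$
Therefore
$$
\Delta=\delta^2+\frac{(r^2+2sx_1)(r^2+2sx_2)}{4s^2}-\frac{\Theta}{2s},
$$
where $\Theta=\tr(\hat WX_2\hat W^TX_1)$, that is,
\begin{align*}
\Theta={}&x_1(x_2w_3^2-2z_2w_2w_3-\eta_1w_2^2)
-\eta_2(x_2w_1^2+2\lambda z_2w_1-\lambda^2\eta_1)\\
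&+2z_1[z_2(w_1w_2-\lambda w_3)-x_2w_1w_3-\lambda\eta_1w_2].
\end{align*}
Write $\Theta=\Theta_0+2s\Theta_1+4s^2\lambda^2$. Compare with
(\ref{int}), replacing $x_1x_2+y_1y_2$ by $2p^2-2z_1z_2$ in the
coefficient of $w_1w_2$ in $G$. This gives
$$
\Theta_0=r^2(x_1+x_2)+p^2(2H+\lambda^2)-4G,\qquad
\Theta_1=\delta^2+x_1x_2-K-2\lambda^2H,
$$
and (\ref{spec}) follows.
\end{proof}

\begin{lemma}\label{lem2}
If $L(\kappa)$ and $\adj L(\kappa)$ are linearly independent, then
they span the centralizer of $L(\kappa)$ in $\spf$.
\end{lemma}

\begin{proof}
By (\ref{CH}), $L$ and $L^3$ are independent, and hence so are $E$
and $L^2$. With respect to the symplectic form, odd powers of $L$ are
skew-adjoint and even powers are self-adjoint. So $E,L,L^2,L^3$ are
independent, and the minimal polynomial of $L$ has degree $4$. Every
matrix commuting with $L$ is then a combination of these four powers.
If it lies in $\spf$, only $L$ and $L^3$ occur.
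\end{proof}

The next lemma says that $L$ and $\adj L$, suitably normalized, are
always independent at $\kappa=0$ and $\kappa=\infty$. Put
$Z=\diag(1,0,-1,0)$.

\begin{lemma}\label{lem3}
The pair $(\kappa L,\,\kappa^3\adj L)$ as $\kappa\to0$, and the pair
$(\kappa^{-1}L,\,\kappa^{-2}\adj L)$ as $\kappa\to\infty$, each tend
to a pair of linearly independent matrices.
\end{lemma}

\begin{proof}
The first limit is $(L_{-1},\adj L_{-1})$. The matrix
$L_{-1}^2=-\diag(U\bar U,\bar UU)$ is invertible and not scalar, so
$L_{-1}$ is not proportional to its inverse.

As $\kappa\to\infty$, only the entries $L_{24}\sim-\kappa$ and
$L_{42}\sim\kappa$ grow. A term of order $\kappa^2$ in a $3\times3$
minor must contain both. Its third factor comes from the submatrix
with indices $1,3$, which tends to $\diag(\lambda,-\lambda)$. Thus
the second limit is $(L_1,-\lambda Z)$, and $\lambda\ne0$.
\end{proof}

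\section{Critical set of the momentum map}\label{sec3}

\begin{proposition}\label{prop1}
A point of $P^6$ is critical for $J$ if and only if, for some
$\kappa\in\mathbb C^*$, either $\rk L(\kappa)\leqslant2$ or
$L(\kappa)^2$ is a scalar matrix.
\end{proposition}

\begin{proof}
The stated alternative means that $\adj L=cL$ for some
$c\in\mathbb C$. Indeed, $c=0$ is the case $\rk L\leqslant2$. If
$c\ne0$, then $cL^2=\Delta E$. Conversely, if $L^2$ is scalar, then
(\ref{CH}) makes $\adj L$ a multiple of $L$. Since $L\ne0$, we must
prove that a point is critical exactly when $L(\kappa)$ and
$\adj L(\kappa)$ are dependent for some $\kappa\in\mathbb C^*$.

Let $d$ be the differential on $P^6$ at fixed $\kappa$. Then
\begin{equation}\label{diff}
d\Delta=\tr\big((\adj L)\,dL\big),\qquad d\tau=\tr(L\,dL).
\end{equation}
If $\adj L=cL$, then $d\Delta-c\,d\tau=0$. By (\ref{spec}) this is a
linear relation between $dG,dK,dH$ in which $dK$ has coefficient $1$.
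Taking its real part, we see that the point is critical.

Conversely, at a critical point there are $c_1,c_2,c_3$, not all
zero, such that
\begin{equation}\label{rel}
c_1\,d(4G-2p^2H)+c_2\,d(K+2\lambda^2H)+2c_3\,dH=0 .
\end{equation}
At this point form the Laurent polynomial
$$
Y(\kappa)=(c_1\kappa^2+c_2)\adj L+c_3L=\sum_jY_j\kappa^j .
$$
It takes values in $\spf$ and commutes with $L$. Split it as
$Y=Y_++Y_-$, where $Y_+$ contains the positive powers of $\kappa$ and
$Y_-$ the remaining ones.

\smallskip
{\it Step 1: $Y_+$ commutes with $L$.}
By (\ref{spec}) and (\ref{diff}), the left side of (\ref{rel}) is the
coefficient of $\kappa^0$ in $\tr(Y\,dL)$. Hence
\begin{equation}\label{rel2}
\tr(Y_0\,dL_0)+\tr(Y_1\,dL_{-1})=0 .
\end{equation}
Conjugation by $\diag(E,-E)$ changes the sign of $\kappa$ in $L$, and
so in $Y$. Therefore $Y_0$ and $[L_{-1},Y_1]$ are block diagonal
elements of $\spf$. They have the form
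$\langle B\rangle=\diag(B,-B^T)$ with $2\times2$ matrices $B$.

First vary ${\bs\omega}$ alone. Then $dL_0=\langle dW\rangle$, where
$dW$ is any Hermitian matrix with zero $(1,1)$ entry. So (\ref{rel2})
gives $Y_0=\rho Z$ for some $\rho$. In particular, $[L_1,Y_0]=0$.

Next keep ${\bs\omega}$ fixed and replace $U$ by $uUu^T$ with
$u\in SU(2)$. This preserves $\det U$ and $\tr U\bar U$, hence $P^6$.
The corresponding tangent vectors are
$dL_{-1}=[\langle\xi\rangle,L_{-1}]$ with $\xi\in\mathfrak{su}(2)$.
Now (\ref{rel2}) reads $\tr(\langle\xi\rangle[L_{-1},Y_1])=0$, so
$[L_{-1},Y_1]=\rho'\langle E\rangle$ for some $\rho'$. The
coefficient of $\kappa^0$ in $[L,Y]=0$ is
$$
\rho'\langle E\rangle+\rho\,[L_0,Z]+[L_1,Y_{-1}]=0 .
$$
Both commutators have zero $(1,1)$ entry, because $Z$ is diagonal and
the first row and column of $L_1$ vanish. Thus $\rho'=0$ and
$[L_{-1},Y_1]=0$.

It follows that $[L,Y_+]$ contains only positive powers of $\kappa$.
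Since $[L_1,Y_0]=0$, the commutator $[L,Y_-]$ contains none. Their
sum is zero, so $[L,Y_+]=0$.

\smallskip
{\it Step 2: Liouville's theorem.}
Suppose that $L$ and $\adj L$ are independent for every
$\kappa\in\mathbb C^*$. By Step~1 and Lemma~\ref{lem2},
$$
Y_+=f_1L+f_2\adj L,\qquad
Y_-=(c_3-f_1)L+(c_1\kappa^2+c_2-f_2)\adj L,
$$
where $f_1,f_2$ are holomorphic on $\mathbb C^*$ by Cramer's rule. As
$\kappa\to0$ we have $Y_+\to0$, so Lemma~\ref{lem3} gives
\begin{equation}\label{zero}
f_1=o(\kappa),\qquad f_2=o(\kappa^3).
\end{equation}
In particular, $f_1$ and $f_2$ extend to entire functions. As
$\kappa\to\infty$ the matrix $Y_-$ stays bounded, so by the same
lemma $c_3-f_1$ and $c_1\kappa^2+c_2-f_2$ tend to zero. By
Liouville's theorem, $f_1=c_3$ and $f_2=c_1\kappa^2+c_2$. Now
(\ref{zero}) gives $c_1=c_2=c_3=0$, a contradiction.
\end{proof}

Let us write the two conditions of Proposition~\ref{prop1} in
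coordinates. Put
$$
m=x_1w_2+\lambda z_1,\qquad n=x_1w_3-z_1w_1,\qquad \nu=x_2n-z_2m .
$$
Since $\lambda n=\delta x_1-w_1m$, we have
\begin{equation}\label{nu}
\lambda\nu=\delta|x_1|^2-|m|^2;
\end{equation}
in particular, $\nu$ is real. The four $3\times3$ minors of $L$ that
border $W$ are the entries of $\Xi/2s$, where
$$
\Xi=X_1\hat WX_2+2s\delta W^T .
$$
So $\rk L\leqslant2$ implies $\Xi=0$, and the converse holds when
$\delta\ne0$. The first row of $X_1\hat W$ is $(-n,m)$, whence
\begin{equation}\label{Xi}
\Xi_{11}=2s\lambda\delta-\nu,\qquad
\Xi_{12}=-my_1-nz_2-2s(m+\delta w_1).
\end{equation}

Squaring $L$, we see that $L^2$ is scalar if and only if
\begin{equation}\label{square}
WX_2=X_2W^T,\qquad W^TX_1=X_1W,\qquad 2sW^2-X_2X_1\ \text{is scalar}.
\end{equation}
The first two conditions are $\varphi_1=\varphi_2=0$ and the third is
$\psi_1=\psi_2=\chi=0$, where
\begin{align*}
\varphi_1(s)&=x_2w_1+\eta_1w_2+z_2(w_3+\lambda),&
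\varphi_2(s)&=\overline{\varphi_1(\bar s)},\\
\psi_1(s)&=2sw_2(w_3-\lambda)-x_2z_1+z_2\eta_2,&
\psi_2(s)&=\overline{\psi_1(\bar s)},\\
\chi(s)&=2s(w_3^2-\lambda^2)+x_1x_2-\eta_1\eta_2 .
\end{align*}
Here $\psi_1,\psi_2$ are the off-diagonal entries of $2sW^2-X_2X_1$.

The sets introduced by Kharlamov are
$$
\fL=\{w_1=z_1=0\},\qquad \fN=\{F=0\},\qquad \fO=\{R=0\},
$$
where
\begin{align*}
F={}&\lambda\delta my_1+w_2(w_1^2+x_1)(\nu-\lambda z_1z_2)
+\lambda x_2(w_1w_3+z_1)n\\
&+\lambda^2z_2(x_1w_3^2-2z_1w_1w_3-z_1^2),\\
R={}&[y_1w_2+x_2w_1+z_2(w_3+\lambda)]w_1(w_3-\lambda)\\
&+x_2z_1w_1+x_1z_2w_2+z_1z_2(w_3+\lambda).
\end{align*}
These are the polynomials $F_1,R_1$ of \cite{Kh}; his $F_2,R_2$ are
their conjugates. We also define
\begin{align*}
\fN_0&=\{\rk L\leqslant2\ \text{for some real}\ s\ne0\},\\
\fO_0&=\{L^2\ \text{is scalar for some real}\ s\ne0\}.
\end{align*}

\begin{theorem}\label{th1}
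The critical set of the momentum map is
$$
\fC=\fL\cup\fN_0\cup\fO_0 .
$$
Moreover,

1) $\fN_0\subset\fN$, and every point of $\fN$ with $m\ne0$ belongs
to $\fN_0$;

2) $\fO_0\subset\fO$, and every point of $\fO$ with
$w_1(w_3-\lambda)\ne0$ belongs to $\fO_0$.

\noindent Consequently, $\fC\subset\fL\cup\fN\cup\fO$, and these two
sets coincide on the domain $mw_1(w_3-\lambda)\ne0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop1}, $\fN_0\cup\fO_0\subset\fC$. On $\fL$ the
functions $\varphi_j,\psi_j$ vanish identically, and $|x_1|^2$,
$|y_1|^2$ are the eigenvalues $(a\pm b)^2$ of $U\bar U$. So
$\chi(0)\ne0$, and the quadratic polynomial $\chi$ has a non-zero
complex root. At this root $L^2$ is scalar. Thus $\fL\subset\fC$.

For the opposite inclusion, it is enough to show that the value $s$
given by Proposition~\ref{prop1} is real outside $\fL$. Let
$\rk L\leqslant2$. Then $\Delta=0$ and
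$\partial_\kappa\Delta=\tr((\adj L)\,\partial_\kappa L)=0$. So $s$ is
a multiple root of the real cubic polynomial $s^2\Delta(s)$, and such
a root is real. Now let $L^2$ be scalar for a non-real $s$. Then the
affine functions $\varphi_1$ and $\psi_1$ vanish at both $s$ and
$\bar s$. Their slopes $2w_2$ and $2w_2(w_3-\lambda)+2z_2$ are
therefore zero, and the point lies in $\fL$.

\smallskip
1) From the identities
\begin{align*}
m+\delta w_1&=w_2(w_1^2+x_1)+\lambda(w_1w_3+z_1),\\
\delta n-(w_1w_3+z_1)m&=\lambda(x_1w_3^2-2z_1w_1w_3-z_1^2)
-z_1w_2(w_1^2+x_1)
\end{align*}
and from (\ref{Xi}) we get, for every $s$,
\begin{equation}\label{F}
F=\lambda\delta(my_1+nz_2)+\nu(m+\delta w_1)
=-\lambda\delta\,\Xi_{12}-(m+\delta w_1)\,\Xi_{11}.
\end{equation}
Hence $\fN_0\subset\fN$.

Let $F=0$ and $m\ne0$. Then $\delta\ne0$, for otherwise (\ref{nu})
and (\ref{F}) would give $\lambda F=-m|m|^2$. Take the real number
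$s=\nu/(2\lambda\delta)$. Then $\Xi_{11}=0$, and $\Xi_{12}=0$ by
(\ref{F}). For real $s$ the matrix $\Xi$ is Hermitian, so
$\Xi_{21}=0$ too. The matrix
$$
X_2\hat W^T\Xi=X_2\hat W^TX_1\hat WX_2-2s\delta^2X_2
$$
is symmetric, and its off-diagonal entries are $\bar m\,\Xi_{22}$ and
$0$. Thus $\Xi=0$. Finally, $s\ne0$, since at $s=0$ the matrix
$\Xi=\bar U\hat WU$ is invertible. So the point lies in $\fN_0$.

\smallskip
2) For every $s$ we have
\begin{equation}\label{R}
R=w_1(w_3-\lambda)\varphi_1+z_2\varphi_2-w_1\psi_1 .
\end{equation}
Hence $\fO_0\subset\fO$.

Let $R=0$ and $w_1(w_3-\lambda)\ne0$. The second line in the
definition of $R$ is real, so $w_1\varphi_1(0)$ is real. Therefore
$w_1\varphi_1(s)=w_1\varphi_1(0)+2s|w_1|^2$ has a real root $s$. For
this $s$ we have $\varphi_1=\varphi_2=0$, and then $\psi_1=\psi_2=0$
by (\ref{R}). The first two equations in (\ref{square}) show that $W$
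commutes with $X_2X_1$, and hence with the diagonal matrix
$2sW^2-X_2X_1$. As $w_1\ne0$, this diagonal matrix is scalar.
Finally, $s\ne0$, since $U\bar U$ is not scalar. So the point lies in
$\fO_0$.
\end{proof}

\begin{remark}\label{rem1}
Neither restriction in 1) and 2) can be dropped. The point
${\bs\omega}=-\lambda{\bf e}_3$, ${\bs\alpha}=a{\bf e}_3$,
${\bs\beta}=b{\bf e}_1$ satisfies $R=0$. But the gradients of $H,K,G$
with respect to ${\bs\omega}$ at this point are
$$
-\lambda{\bf e}_3,\qquad 4\lambda a\,{\bf e}_1,\qquad
-2\lambda ab\,{\bf e}_2,
$$
so it is not critical. Thus the equality $\fC=\fL\cup\fN\cup\fO$
cannot hold literally on all of $P^6$.

Likewise, if $m=0$, then (\ref{nu}) and (\ref{F}) give
$\lambda F=\delta^2x_1\bar m=0$. Take such a point with $z_1\ne0$, so
that $x_1w_1\ne0$, and let $w_3\to\infty$ with the other coordinates
fixed. Then $R\sim z_2w_1w_3^2$. The equation $\Xi_{11}=0$ forces
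$2\lambda^2s=|x_1|^2$, and then $\Xi_{22}\sim-2\lambda sw_3^2$. For
large $w_3$ this point of $\fN$ is therefore not critical.
\end{remark}

\begin{remark}\label{rem2}
The values $s=\nu/(2\lambda\delta)$ and $s=-\varphi_1(0)/(2w_2)$
found in the proof are the partial integrals $S$ introduced in
\cite{Kh} on $\fN$ and on $\fO$, respectively.
\end{remark}

\section{The bifurcation diagram}\label{sec4}

The bifurcation diagram $\Sigma$ is the set of values over which $J$
is not a locally trivial fibration. The function $H$ is proper on
$P^6$, and hence so is $J$. By Ehresmann's theorem,
$\Sigma\subset J(\fC)$. Put $\tilde h=h-\lambda^2/2$.

\begin{theorem}\label{th2}
The set $J(\fC)$, and with it the bifurcation diagram, is contained
in the union of the lines
$$
\Gamma_\pm:\quad k=(a\pm b)^2,\qquad g=\mp ab\,\tilde h
$$
and the surfaces
\begin{align*}
\Gamma_1:&\quad\left\{\begin{aligned}
k&=4\lambda^2s-2\lambda^2h+\frac{r^4}{4s^2},\\
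g&=-\lambda^2s^2+\frac{p^2}2\Big(h+\frac{\lambda^2}2\Big)
-\frac{r^4}{4s},
\end{aligned}\right.\\[2mm]
\Gamma_2:&\quad\left\{\begin{aligned}
k&=3s^2-4\tilde hs+p^2+\tilde h^2-\frac{p^4-r^4}{4s^2},\\
g&=-s^3+\tilde hs^2+\frac{p^4-r^4}{4s},
\end{aligned}\right.
\end{align*}
where $s\in\mathbb R\setminus\{0\}$. More precisely,
$J(\fL)\subset\Gamma_+\cup\Gamma_-$, $J(\fN_0)\subset\Gamma_1$ and
$J(\fO_0)\subset\Gamma_2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th1} it suffices to prove the last three inclusions.

On $\fL$ we have $k=|x_1|^2=(a\pm b)^2$. Eqs.\,(\ref{geom}) give
$r^2x_j=ky_j$ and $y_1y_2=2p^2-k$. Then (\ref{int}) yields
$4g=(p^2-k)(2h-\lambda^2)=\mp4ab\,\tilde h$.

On $\fN_0$, as shown in the proof of Theorem~\ref{th1}, $s$ is a
multiple zero of $\Delta$. By (\ref{spec}), the equations
$\partial_s(s\Delta)=0$ and $\partial_s\Delta=0$ are those of
$\Gamma_1$.

On $\fO_0$ the matrix $L^2-\frac\tau2E$ vanishes at $s$. By
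(\ref{CH}), $s$ is then a multiple zero of the function
$$
\Pi=\frac{\tau^2}4-\Delta
=(s-\tilde h)^2+p^2-k-\frac{2g}s+\frac{p^4-r^4}{4s^2}.
$$
The equations $\partial_s(s\Pi)=0$ and $\partial_s\Pi=0$ are those of
$\Gamma_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Kowa} S.~Kowalevski, Sur le probl\`eme de la rotation d'un
corps solide autour d'un point fixe, {\it Acta Math.}, {\bf 12}
(1889), 177--232.

\bibitem{Bogo} O.I.~Bogoyavlensky, Euler equations on
finite-dimension Lie algebras arising in physical problems, {\it
Commun. Math. Phys.}, {\bf 95} (1984), 307--315.

\bibitem{Yeh} H.~Yehia, New integrable cases in the dynamics of rigid
bodies, {\it Mech. Res. Commun.}, {\bf 13}, 3 (1986), 169--172.

\bibitem{ReySem} A.G.~Reyman, M.A.~Semenov-Tian-Shansky, Lax
representation with a spectral parameter for the Kowalewski top and
its generalizations, {\it Lett. Math. Phys.}, {\bf 14}, 1 (1987),
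55--61.

\bibitem{BobReySem} A.I.~Bobenko, A.G.~Reyman,
M.A.~Semenov-Tian-Shansky, The Kowalewski top 99 years later: a Lax
pair, generalizations and explicit solutions, {\it Commun. Math.
Phys.}, {\bf 122}, 2 (1989), 321--354.

\bibitem{Kh} M.P.~Kharlamov, Bifurcation diagrams and critical
subsystems of the Kowalevski gyrostat in two constant fields, {\it
Hiroshima Math. J.}, {\bf 39}, 3 (2009), 327--350; arXiv:0803.0371.
(Statements and formulas are quoted from the arXiv version.)

\bibitem{Kh13} M.P.~Kharlamov, Extensions of the Appelrot classes for
the generalized gyrostat in a double force field, arXiv:1312.7244.

\bibitem{Ryab} P.E.~Ryabov, The bifurcation set of the
Kovalevskaya--Chaplygin--Yehia gyrostat. I. Center of mass on a
principal axis of the quadratic potential, arXiv:2612.45307.

\bibitem{Beau} A.~Beauville, Jacobiennes des courbes spectrales et
syst\`emes hamiltoniens compl\`etement int\'egrables, {\it Acta
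Math.}, {\bf 164} (1990), 211--235.

\bibitem{Audin} M.~Audin, {\it Spinning Tops. A Course on Integrable
Systems}, Cambridge University Press (1996).

\bibitem{BolsOsh} A.V.~Bolsinov, A.A.~Oshemkov, Bi-Hamiltonian
structures and singularities of integrable systems, {\it Regular and
Chaotic Dynamics}, {\bf 14}, 4--5 (2009), 431--454.

\bibitem{Izo} A.~Izosimov, Singularities of integrable systems and
algebraic curves, arXiv:1509.08996.

\end{thebibliography}
\end{document}
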